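\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem*{conv}{Convention}
\newtheorem*{plan}{Organization of the paper}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Eb}{\overline{Emb}}
\newcommand{\inter}{\operatorname{int}}

\title{Operadic deloopings of spaces of string links\\ and their homotopy groups}
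\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_i+3\le n$ and $d=\min d_i$. We construct a $d$-fold delooping of the space of string links $\sqcup_i\R^{d_i}\to\R^n$ modulo immersions from maps of little cubes operads. We identify all its homotopy groups: below degree $d$ they are the groups of isotopy classes of lower-dimensional string links modulo immersions. Both results extend to embeddings $I^d\times M\to I^d\times N$ for arbitrary compact manifolds in codimension at least three. We also show that the delooping by $k$-fold bimodules proposed by Ducoulombier sees only split links, so our formula corrects that one.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix integers $1\le d=d_1\le\dots\le d_k<n$. A string link is a smooth embedding $\sqcup_i\R^{d_i}\to\R^n$ which is a standard inclusion of disjoint affine subspaces outside a compact set. This paper is about deloopings of the space
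$$\cL(d_1,\dots,d_k;n)=hofib\big(Emb_c(\sqcup_i\R^{d_i};\R^n)\longrightarrow Imm_c(\sqcup_i\R^{d_i};\R^n)\big).$$

For $k=1$ and $d+3\le n$, one has
\begin{equation}\label{knots}
\cL(d;n)\simeq\Omega^dBimod^h_{\cC_d}(\cC_d;\cC_n)\simeq\Omega^{d+1}Operad^h(\cC_d;\cC_n),
\end{equation}
where $\cC_d$ is the little cubes operad. This is due to Dwyer--Hess \cite{DH12} and Turchin \cite{Tu} for $d=1$, and to Boavida de Brito--Weiss \cite{BW18} and Ducoulombier--Turchin \cite{DT} in general. Such an equivalence says nothing about the low homotopy groups of the delooping. These were determined later by Boavida de Brito and Weiss \cite{BW24}. Using a torus trick, they identify $Operad^h(\cC_d;\cC_n)$, for $n\geq 5$, with the space of locally flat embeddings $\R^d\to\R^n$.

For $k>1$, the rational homotopy groups are expressed by graph complexes in \cite{FTW}, and Dwyer and Hess \cite{DH15} give a delooping for strands of dimension one. For general dimensions, Ducoulombier \cite[Theorem A]{D} states an equivalence between $\cL(d_1,\dots,d_k;n)$ and $\Omega^d\mathbb F'_{\vec O}(\mathcal R_n^k)$, where $\mathbb F'_{\vec O}$ is built from mapping spaces of $k$-fold bimodules. That formula needs a correction (Theorem D below). We replace it by a formula in terms of maps of operads, and we also determine the homotopy groups which looping discards.

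Derived maps $\cC_d\to\cC_n$ are the colours of an $\infty$-operad $Alg_{\cC_d}(\cC_n)$ \cite[\S3.2.4]{L}. Let $\cZ_{d,n}(k)$ be its space of $k$-ary operations with all colours equal to the standard inclusion. We call $\cZ_{d,n}$ the \emph{centralizer operad}. If $\mathfrak c_k$ is the coloured operad generated by one $k$-ary operation with $k+1$ distinct colours, and $\otimes$ is the derived Boardman--Vogt product, then by adjunction
$$\cZ_{d,n}(k)\simeq hofib\big(Operad^h(\mathfrak c_k\otimes\cC_d;\cC_n)\longrightarrow Operad^h(\cC_d;\cC_n)^{k+1}\big).$$

\begin{thmA}[Theorem \ref{links}]
Assume $d_k+3\le n$ and put $e_i=d_i-d$. There is an $e_k$-fold cosimplicial space, with value $\cZ_{d,n}(\sum_iq_1\cdots q_{e_i})$ in degree $(q_1,\dots,q_{e_k})$, whose totalization $\mathbb X$ satisfies
$$\cL(d_1,\dots,d_k;n)\simeq\Omega^d\,\mathbb X,$$
$$\pi_j\mathbb X\cong\pi_0\,\cL(e_1+j,\dots,e_k+j\,;\,n-d+j)\qquad\text{for }0\le j\le d.$$
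If all strands have dimension $d$, then $\mathbb X=\cZ_{d,n}(k)$.
\end{thmA}

Since $\cC_n(1)$ is contractible, $\cZ_{d,n}(1)\simeq\Omega\,Operad^h(\cC_d;\cC_n)$. So the first formula extends the last term of (\ref{knots}) to links. The second shows that $\mathbb X$ is in general not the connective delooping. For instance, for two strands of dimension $d$ and $n\le2d$, the linking number makes $\pi_{n-d-1}\mathbb X$ infinite. We also deloop the multivariable polynomial approximations, in every positive codimension (Theorem \ref{poly}).

The proof has two steps. Both work for any compact neat submanifold $M\subset N$ whose components have codimension at least $c\ge3$. Below, $F$ denotes either embeddings or embeddings modulo immersions, relative to the boundary, and $CF$ is the corresponding space of concordances.

\subsubsection*{First step: A delooping operator}

We define a space $\B F(M,N)$ as an explicit homotopy limit of spaces $F(U\times M,V\times N)$, where $U\subset V$ are unions of intervals in $I=[0,1]$. It is a model for the $A_\infty$-maps $\R\times M\to\R\times N$, and the construction can be iterated.

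\begin{thmB}[Theorem \ref{deloop}]
For all $d\ge0$ one has $F(I^d\times M,I^d\times N)\simeq\Omega^d\B^dF(M,N)$, and there is a fibre sequence
$$\B^dCF(M,N)\longrightarrow\B^dF(M,N)\longrightarrow\B^{d+1}F(M,N).$$
\end{thmB}

Equivalences of this kind were anticipated by Krannich and Kupers. They deloop embedding calculus for self-embeddings of a disc by means of Lurie's centralizers, and remark that the method adapts to $D^d\times M$ and to positive codimension \cite[Theorem 5.32 and Remark 5.34]{KK}. Our proof starts instead from the punctured knots of Goodwillie and Sinha \cite{Si}, and cuts the target as well as the source. It still works when one end of the interval is left free, and this gives the fibre sequence.

\subsubsection*{Second step: Stabilization of the deloopings}

\begin{thmC}[Theorem \ref{stab}]
The map $\B^dF(M,N)\to\B^{d+1}F(M,N)$ is $(d+c-2)$-connected. Consequently
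$$\pi_j\B^dF(M,N)\cong\pi_0F(I^j\times M,I^j\times N)\qquad\text{for }0\le j\le d.$$
\end{thmC}

The idea is to apply Goodwillie's disjunction theorem for concordances \cite{Go} inside the limit defining $\B^dCF$, where the ambient dimension has gone up by $d$ and the handle dimension has not. No torus trick is needed. Budney \cite{Bu} and Koytcheff \cite{Ko} apply Goodwillie's theorem to the graphing maps between the embedding spaces themselves. The statement of Theorem C was suggested by the similar behaviour of bounded diffeomorphisms and bounded embeddings \cite{WW,ME}.

Finally we compute the space which appears in \cite{D}.

\begin{thmD}[Theorem \ref{split}]
If $d_k+3\le n$, then $\Omega^d\mathbb F'_{\vec O}(\mathcal R_n^k)\simeq\prod_i\cL(d_i;n)$. For $k\ge2$ this space is not weakly equivalent to $\cL(d_1,\dots,d_k;n)$.
\end{thmD}

In codimension one or two we treat only the polynomial approximations. We check compatibility with concatenation on homotopy groups, but not with the full action of $\cC_d$. We do not construct a comparison with spaces of bounded embeddings.

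\begin{plan}
Section \ref{S1} fixes notation and states the results we quote. Section \ref{S2} contains the combinatorics of cuts of an interval. Theorems B and C are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} specializes to string links and proves Theorems A and D.
\end{plan}

\begin{conv}
Limits and fibres are homotopy limits and homotopy fibres, and equivalences are weak equivalences. Diagrams are considered in the $\infty$-category of spaces. Spaces of smooth maps are simplicial sets of smooth families. A cube is $\kappa$-cartesian if the map from its initial vertex to the limit of the other vertices is $\kappa$-connected. The fibres of this map are the total fibres of the cube.
\end{conv}

\section{Background and convention}\label{S1}

Let $N$ be a compact connected smooth manifold of dimension $m$, and let $M\subset N$ be a compact neat submanifold. Corners are allowed. The components of $M$ may have different dimensions, and $c\ge1$ is their smallest codimension.

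\begin{defi}\textbf{Pairs}

\noindent A \emph{block} in $I^j\times M$ is a product $U_1\times\dots\times U_j\times W$, where the $U_i$ are closed intervals of positive length and $W\subset M$ is a compact connected submanifold of codimension zero. A \emph{pair} $(P,Q)$ consists of a manifold $Q=V_1\times\dots\times V_j\times N$, where each $V_i\subset I$ is open with finitely many components, and a finite disjoint union of blocks $P\subset Q$. We put $\partial_0P=P\cap\partial Q$. There is a unique morphism $(P,Q)\to(P',Q')$ if $P'\subset P$ and every component of $Q$ which meets $P'$ lies in $Q'$.
\end{defi}

\begin{defi}\textbf{Embedding functors}

\noindent Let $Imm(P,Q)$ be the space of immersions $f:P\to Q$ which agree with the inclusion near $\partial_0P$, satisfy $f^{-1}(\partial Q)=\partial_0P$, and keep each point in its own component of $Q$. Let $Emb(P,Q)$ be the subspace of embeddings. Both are pointed by the inclusion, and $\Eb$ is the fibre of $Emb\to Imm$.

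The concordance spaces $CEmb(P,Q)$ and $CImm(P,Q)$ are defined like $Emb(I\times P,I\times Q)$ and $Imm(I\times P,I\times Q)$, except that near $\{1\}\times P$ a map has the form $id\times g$, for any $g$ in $Emb(P,Q)$, respectively $Imm(P,Q)$. Finally $C\Eb$ is the fibre of $CEmb\to CImm$.
\end{defi}

\begin{defi}\textbf{Theories}

\noindent A \emph{theory} is a functor $\Phi$ from pairs to pointed spaces with the following properties.
\begin{itemize}
\item[(T1)] Shrinking an interval $U_i$ of a block without changing $U_i\cap\partial I$ induces an equivalence. So does enlarging $Q$ without merging two components which both meet $P$.
\item[(T2)] $\Phi(\emptyset,Q)\simeq\ast$, and $\Phi(P,Q)\to\prod_{Q'}\Phi(P\cap Q',Q')$ is an equivalence, where $Q'$ runs over the components of $Q$.
\item[(T3)] Deleting a block in which some $U_i$ contains exactly one endpoint of $I$ induces an equivalence.
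\end{itemize}
\end{defi}

The six functors above are theories. Indeed, (T1) is isotopy invariance, (T2) holds by definition, and (T3) is the contractibility of spaces of collars. A limit of theories is a theory. From now on, $F$ is $Emb$ or $\Eb$.

We use the Smale--Hirsch theorem and the following three results.

\begin{thm}[{Goodwillie--Klein \cite[Theorems B and C]{GK}}]\label{GK}
Let $\dim Q=n$. Suppose that $P$ is obtained from $P_0$ by attaching $s\ge2$ disjoint pieces $P_i$, of handle dimensions $h_i\le n-3$ relative to $P_0\cup\partial_0P$. Then the cube $S\mapsto Emb(P_0\cup\bigcup_{i\in S}P_i,Q)$ is $(3-n+\sum_i(n-h_i-2))$-cartesian. This holds for any fixed boundary condition.
\end{thm}

\begin{thm}[{Goodwillie \cite[Theorem D]{Go}; see \cite[\S2.5]{GKK}}]\label{Goo}
Let $P_1,\dots,P_s$, $s\ge1$, be disjoint closed discs in the interior of a manifold $Q$ of dimension $n\ge3$. The $(s-1)$-cube $S\mapsto CEmb(P_s,Q\setminus\bigcup_{i\in S}P_i)$, $S\subset\{1,\dots,s-1\}$, is $s(n-2)$-cartesian.
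\end{thm}

\begin{thm}[{Weiss \cite[\S\S8--10]{W}, Goodwillie--Weiss \cite[\S2]{GW}}]\label{We}
Let $Y$ be a good contravariant functor on the open subsets of $M$ containing $\partial M$, with Taylor tower $T_sY$.
\begin{itemize}
\item[(i)] $T_0Y(M)$ is the value of $Y$ on a collar. Every fibre of $T_sY(M)\to T_{s-1}Y(M)$ is a space of sections, prescribed near infinity, of a fibration over the space of unordered configurations of $s$ interior points of $M$. The fibres of this fibration are total fibres of the $s$-cubes obtained by evaluating $Y$ on a collar together with subfamilies of $s$ disjoint balls.
\item[(ii)] If the cubes of $Y$ associated to disjoint handles satisfy the estimate of Theorem \ref{GK} for some $n\ge\dim M+3$, then $Y\simeq\lim_sT_sY$.
\end{itemize}
\end{thm}

The proofs of Theorem \ref{We} do not require the components of $M$ to have equal dimensions; compare \cite{MV}. We end with an elementary fact.

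\begin{lmm}\label{cubes}
Let $X$ be a pointed contravariant functor on the subsets of a finite set, and let $cr_RX$ be the total fibre of its restriction to the subsets of $R$. Let $\mathcal K'\subset\mathcal K$ be families closed under taking subsets, and let $\kappa\ge0$. If $cr_RX$ is $\kappa$-connected for all $R\in\mathcal K\setminus\mathcal K'$, then so is the fibre of $\lim_{\mathcal K}X\to\lim_{\mathcal K'}X$ over the base point.
\end{lmm}

\begin{proof}
Add the sets $R$ to $\mathcal K'$ one at a time, by increasing cardinality. Each step is a base change of $X(R)\to\lim_{R'\subsetneq R}X(R')$.
\end{proof}

\section{The category of cuts}\label{S2}

This section introduces the poset which indexes our deloopings and gives two tools for computing limits over it. The twisted arrow category $Tw(\Delta)$ has as objects the monotone maps $\alpha:[q]\to[p]$, with a morphism $\alpha\to\tau\alpha\delta$ for each pair of monotone maps $(\delta,\tau)$. It is the category of elements of $Hom:\Delta^{op}\times\Delta\to Set$.

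\begin{defi}\textbf{The posets $\cI$ and $\cT$}

\noindent A \emph{cut} is a non-empty finite union of disjoint closed intervals of positive length in $(0,1)$. Cuts form a poset $\cI$ under inclusion. Let $\cT$ be the poset of pairs of cuts $(J,K)$ with $J\subset\inter K$, where $(J,K)\le(J',K')$ if $J'\subset J$ and $K\subset K'$. Taking components gives functors $\cI\to\Delta$ and $\cT\to Tw(\Delta)$.
\end{defi}

\begin{lmm}\label{loc}
Both functors are localizations of $\infty$-categories. Hence a diagram on $\cI$ or $\cT$ which inverts the morphisms lying over identities descends to $\Delta$ or $Tw(\Delta)$, with the same limit.
\end{lmm}

\begin{proof}
The targets have no non-trivial isomorphisms. By \cite[Key Lemma 1.3.6]{Hi}, it suffices to show that the poset of lifts of each finite string of composable morphisms is weakly contractible.

First, the poset of unions of exactly $q$ disjoint closed intervals of positive length inside a given interval is weakly contractible. Indeed, the products of their interiors are contractible open sets covering the contractible space of interior configurations $x_1<\dots<x_q$. Those containing a given configuration form a cofiltered poset, so \cite[Theorem A.3.1]{L} applies.

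Next consider chains $K_0\subset\dots\subset K_l$ of such unions, with prescribed maps on components. The projection to $K_l$ is a Grothendieck opfibration. Its fibres are products, over the components of $K_l$, of posets of shorter chains. By induction and Quillen's Theorem A, the poset of chains is weakly contractible. This settles $\cI$.

A lift to $\cT$ is such a chain together with a chain $J_l\subset\dots\subset J_0\subset\inter K_0$. The projection to the first chain is again an opfibration. Its fibres are opposites of products of posets of chains, so they are weakly contractible.
\end{proof}

Let $H$ be a diagram on $Tw(\Delta)$. For $E\subset\{1,\dots,p\}$, let $[p]/E$ be obtained from $[p]$ by identifying $i-1$ with $i$ for all $i\in E$. For $A\subset[p]$ put
$$\square_pH(A,E)=H\big(A\to[p]/E\big),$$
with the value $\ast$ if $A=\emptyset$. This is a $(2p+1)$-cube with initial vertex $H(id_{[p]})$.

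\begin{lmm}\label{tower}
The space $\lim H$ is naturally the limit of a tower $\dots\to\Gamma_1H\to\Gamma_0H\to\Gamma_{-1}H=\ast$. The map $\Gamma_pH\to\Gamma_{p-1}H$ is a base change of the map from the initial vertex of $\square_pH$ to the limit of the other vertices.
\end{lmm}

\begin{proof}
We use the skeletal filtration of $Hom$, as in \cite{RV}. For a functor $Y$ over $Hom$, let $\Gamma(Y)$ be the limit of $H$ over the category of elements of $Y$. Then $\Gamma$ sends homotopy colimits to limits, and sends the representable functor classifying $\alpha$ to $H(\alpha)$.

Let $Sk_p\subset Hom$ consist of the maps with at most $p+1$ values, and put $\Gamma_pH=\Gamma(Sk_p)$. A monotone map factors uniquely as a surjection followed by an injection. So $Sk_p$ is obtained from $Sk_{p-1}$ by attaching $\Delta(-,[p])\times\Delta([p],-)$ along the subfunctor of those $(\delta,\tau)$ for which $\delta$ is not surjective or $\tau$ is not injective. This subfunctor is the union of the $\Delta(-,A)\times\Delta([p]/E,-)$ with $(A,E)\ne([p],\emptyset)$. The terms $(A,E)$ and $(A',E')$ intersect in the term $(A\cap A',E\cup E')$, so the union is the homotopy colimit of the punctured cube. Now apply $\Gamma$.
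\end{proof}

\begin{lmm}\label{contract}
Let $\bar H$ be a diagram on $\Delta$ and let $H([q]\to[p])\to\bar H([p])$ be a natural map. Write $H(\emptyset\to[p])=\bar H([p])$. Suppose that $H(\alpha)\to H(\alpha|_{\{1,\dots,q\}})$ is an equivalence for every $\alpha:[q]\to[p]$ with $\alpha(0)=0$. Then $\lim H\simeq\lim\bar H$. The same holds with last vertices in place of first vertices.
\end{lmm}

\begin{proof}
The target functor $t:Tw(\Delta)\to\Delta$ is an opfibration whose fibres have initial objects. Hence $\lim\bar H\simeq\lim\bar Ht$. By Lemma \ref{tower} and induction on $p$, it suffices to show that $\square_pH\to\square_p(\bar Ht)$ is cartesian as a $(2p+2)$-cube. This can be checked for each fixed $E$. There it says that the cube $A\mapsto H(A\to[p]/E)$, with the value $\bar H([p]/E)$ at $A=\emptyset$, is cartesian. By hypothesis, all edges of that cube in the direction $0\in[p]$ are equivalences.
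\end{proof}

\section{Delooping of embedding functors}\label{S3}

Here we construct the operator $\B$ and a natural map $\sigma:F\to\B F$, and we prove the following form of Theorem B.

\begin{thm}\label{deloop}
Assume $c\ge3$. For every pair $(P,Q)$ and every $d\ge0$, the following hold naturally.
\begin{itemize}
\item[(i)] $\Omega\,\B^{d+1}F(P,Q)\simeq\B^dF(I\times P,I\times Q)$. Hence $\Omega^d\B^dF(P,Q)\simeq F(I^d\times P,I^d\times Q)$.
\item[(ii)] The resulting bijection $\pi_1\B F(P,Q)\cong\pi_0F(I\times P,I\times Q)$ takes the product to concatenation.
\item[(iii)] The fibre of $\B^d\sigma:\B^dF(P,Q)\to\B^{d+1}F(P,Q)$ over the base point is $\B^dCF(P,Q)$.
\end{itemize}
\end{thm}

\subsection{Construction of the operator $\B$}

\begin{const}\label{B}
For $(J,K)\in\cT$ put $U_K=I\setminus\inter K$ and $V_J=I\setminus J$, so that $U_K\subset V_J$. Write $V_J=V_J^0\sqcup V_J^\circ\sqcup V_J^1$, where $V_J^0$ and $V_J^1$ are the components containing $0$ and $1$. Given a theory $\Phi$ and a pair $(P,Q)$, abbreviate
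$$\Phi[K,V]=\Phi\big((U_K\cap V)\times P,\,V\times Q\big),$$
and define
$$\B\Phi(P,Q)=\lim_{(J,K)\in\cT}\Phi[K,V_J^\circ].$$
This is a diagram on $\cT$: if $J'\subset J$, then a component of $V_J$ which meets $V_{J'}^\circ$ lies in both $V_J^\circ$ and $V_{J'}^\circ$. By (T1) it descends to $Tw(\Delta)$. The functor $\B\Phi$ is again a theory. For $\Phi=F$, the maps $g\mapsto id\times g$ form a cone on the diagram, which defines $\sigma:F\to\B F$.
\end{const}

\begin{pro}\label{loop}
For every theory $\Phi$ there is a natural equivalence
$$\Omega\,\B\Phi(P,Q)\simeq\lim_{K\in\cI}\Phi(U_K\times P,I\times Q).$$
\end{pro}

\begin{proof}
Forgetting end components gives a square of diagrams on $\cT$, all of which descend to $Tw(\Delta)$:
\begin{equation}\label{square}
\vcenter{\xymatrix@R=16pt{
H=\Phi[K,V_J]\ar[r]\ar[d]&H_1=\Phi[K,V_J^\circ\cup V_J^1]\ar[d]\\
H_0=\Phi[K,V_J^0\cup V_J^\circ]\ar[r]&G=\Phi[K,V_J^\circ].}}
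\end{equation}
It is objectwise cartesian by (T2), so the square of limits is cartesian. We have $\lim G=\B\Phi(P,Q)$. We compute the other three limits with Lemma \ref{contract}, taking $\bar H(K)=\Phi[K,I]$ and $\bar H_0=\bar H_1=\ast$.

Suppose that the first component of $J$ lies in the first component of $K$. Let $J'$ be the rest of $J$, possibly empty. Then $U_K\cap V_J^0$ is a single interval $[0,a]$. By (T3), we may delete $[0,a]\times P$ from the source in both $H(J,K)$ and $H(J',K)$. After this deletion the source no longer meets $V_J^0\times Q$. So $H(J,K)\to H(J',K)$ is an equivalence by (T1). The same argument applies to $H_0$ if $J'\ne\emptyset$. If $J'=\emptyset$, then $H_0(J,K)\simeq\ast$ by (T3).

Lemma \ref{contract} now gives $\lim H\simeq\lim\bar H$ and $\lim H_0\simeq\ast$. Symmetrically, $\lim H_1\simeq\ast$.
\end{proof}

\begin{lmm}\label{descent}
Assume $c\ge3$. Let $(P,Q)$ be a pair in which some union of components of $P$ is written as $I\times P'$, with $\partial I\times P'\subset\partial Q$. Let $P_K$ be obtained by replacing this part by $U_K\times P'$. Then $\Phi(P,Q)\simeq\lim_{K\in\cI}\Phi(P_K,Q)$ for $\Phi=Emb$, $Imm$ and $\Eb$.
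\end{lmm}

\begin{proof}
By isotopy invariance and Lemma \ref{loc}, the limit is the totalization of a cosimplicial space. Choose disjoint intervals $K_0<\dots<K_s$, and let $K_S$ be the union of those indexed by $S$. The $s$-th partial totalization is the limit of $\Phi(P_{K_S},Q)$ over $\emptyset\ne S\subset[s]$; see \cite{Si} or \cite[Lemma 1.2.4.17]{L}.

The pieces $K_i\times P'$ have codimension at least three. By Theorem \ref{GK}, the connectivity of the map from $Emb(P,Q)$ to the $s$-th partial totalization tends to infinity with $s$. For $Imm$ this map is an equivalence when $s\ge1$, by the Smale--Hirsch theorem. Taking fibres gives the case of $\Eb$.
\end{proof}

\subsection{Proof of Theorem \ref{deloop}}

\emph{(i)} Limits commute, so Lemma \ref{descent} also holds for $\B^dF$. Combine it with Proposition \ref{loop} for $\Phi=\B^dF$.

\medskip
\noindent\emph{(ii)} Take $\Phi=F$ in (\ref{square}). Replace $I$ by $[-\ell,1]$ with $\ell\ge0$ variable, keeping all cuts in $(0,1)$. This changes no homotopy type. The Moore version of the monoid $F(I\times P,I\times Q)$ now acts on $\bar H$, $H$ and $H_0$ by gluing at the left end. The maps to $H_1$ and $G$ are invariant.

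The set of components of the fibre of $\lim H_0\to\B F(P,Q)$ is therefore $\pi_0F(I\times P,I\times Q)$, and left concatenation on it commutes with the right action of $\pi_1\B F(P,Q)$. The bijection in question is the orbit map $\phi(\gamma)=1\cdot\gamma$. Hence $\phi(\gamma\gamma')=\phi(\gamma)\cdot\gamma'=\phi(\gamma)\phi(\gamma')$.

\medskip
\noindent\emph{(iii)} As $\B^d$ preserves fibres, we need only construct a natural fibre sequence for $d=0$. We do this for $\Phi=Emb$ and $\Phi=Imm$ compatibly; the case of $\Eb$ follows by taking fibres.

Modify $H$, $H_1$ and $\bar H$ by allowing the maps to have the form $id\times g$ near $\{1\}\times P$, for any $g\in\Phi(P,Q)$. Leave $H_0$ and $G$ unchanged. The square (\ref{square}) is still cartesian. The computation of $\lim H$ and $\lim H_0$ used only the collar at the left end, so it remains valid. Applying Lemma \ref{descent} to the fibre over each $g$ gives
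$$\lim H\simeq\lim\bar H\simeq C\Phi(P,Q).$$

For $H_1$, let $\bar H_1$ be the constant diagram $\Phi(P,Q)$, with the map which records $g$. Let $[b,1]$ be the last component of $U_K$. Spaces of collars are contractible, so $H_1(J,K)$ is equivalent to the product of $\Phi(P,Q)$ with the space obtained by deleting $[b,1]\times P$ from the source. The argument of Proposition \ref{loop} applies to the second factor and verifies the hypothesis of Lemma \ref{contract} for last vertices. Thus $\lim H_1\to\Phi(P,Q)$ is an equivalence.

The cone $g\mapsto id\times g$ is a section of this equivalence, and its composite with $\lim H_1\to\lim G$ is $\sigma$. Since $\lim H_0\simeq\ast$, the square of limits is the required fibre sequence. \qed

\section{The homotopy groups of the deloopings}\label{S4}

Throughout this section $c\ge3$, and in particular $m\ge3$. Our goal is Theorem C.

\begin{thm}\label{stab}
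The map $\B^d\sigma:\B^dF(M,N)\to\B^{d+1}F(M,N)$ is $(d+c-2)$-connected. For $0\le j\le d$ there is a bijection $\pi_j\B^dF(M,N)\cong\pi_0F(I^j\times M,I^j\times N)$, which is an isomorphism of groups if $j\ge1$.
\end{thm}

\subsection{Connectivity of cross effects}

\begin{lmm}\label{layers}
Let $\Phi$ be a theory. Naturally in $(P,Q)$, the space $\B\Phi(P,Q)$ is the limit of a tower with $\Gamma_0\simeq\ast$, in which the fibre of $\Gamma_p\to\Gamma_{p-1}$ over the base point is $\Omega^{p-1}$ of the total fibre of the $p$-cube
$$L\longmapsto\Phi\big(D_L\times P,(0,1)\times Q\big),\qquad L\subset\{1,\dots,p\}.$$
Here $D_1,\dots,D_p$ are disjoint closed intervals in $(0,1)$ and $D_L=\bigcup_{l\in L}D_l$.
\end{lmm}

\begin{proof}
Apply Lemma \ref{tower} to the diagram $G$ of (\ref{square}). We have $\Gamma_0=G(id_{[0]})\simeq\ast$. Let $p\ge1$. The cube $\square_pG$ is represented by a cut with $p+1$ components: the $D_l$ are its inner gaps, and those with $l\in E$ are filled.

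Fix $A=\{a_0<\dots<a_q\}$. By (T2), the $E$-cube is a product of $q$ cubes, the $i$-th of which depends only on $E\cap(a_{i-1},a_i]$. Unless $A=\{0,p\}$, each factor is constant in some direction, so the total fibre is contractible. For $A=\{0,p\}$ we obtain the cube in the statement. Thus the $A$-cube of total fibres has at most one non-contractible vertex, at distance $p-1$ from the initial vertex. Its total fibre is the $(p-1)$-fold loop space of that vertex.
\end{proof}

\begin{defi}\textbf{The type of a theory}

\noindent Put $Q_j=(0,1)^j\times N$. A \emph{ball} in $Q_j$ is a block whose factor $W$ is a closed disc in the interior of $M$. For a finite set $S$ of disjoint balls, let $cr_S\Phi$ be the total fibre, at the base point, of the cube $S'\mapsto\Phi(\bigcup S',Q_j)$, $S'\subset S$. We say that $\Phi$ has \emph{type} $(j;a,b)$ if $cr_S\Phi$ is $(a(|S|-1)+b)$-connected for every non-empty such set $S$ in $Q_j$.
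\end{defi}

\begin{lmm}\label{type}
If $\Phi$ has type $(j;a,b)$ with $j\ge1$, $a\ge2$ and $b\ge0$, then $\B\Phi$ has type $(j-1;a-1,b)$.
\end{lmm}

\begin{proof}
Let $S$ consist of $s\geq1$ disjoint balls in $Q_{j-1}$. By Lemma \ref{layers}, $cr_S\B\Phi$ is the limit of a tower which starts at a point and has fibres $\Omega^{p-1}Y_p$. Here $Y_p$ is the total fibre of the $(p+s)$-cube
$$(L,S')\longmapsto\Phi\big(D_L\times\textstyle\bigcup S',Q_j\big).$$
The products of the $D_l$ with the members of $S$ form a $p\times s$ array of disjoint balls in $Q_j$. Let $\mathcal K$ be the family of all subsets of the array, and let $\mathcal K'$ consist of those which miss some row or some column. Then $Y_p$ is the fibre of $\lim_{\mathcal K}\Phi\to\lim_{\mathcal K'}\Phi$.

A set outside $\mathcal K'$ has at least $\mu=\max(p,s)$ elements. By Lemma \ref{cubes}, $Y_p$ is $(a(\mu-1)+b)$-connected. Hence $\Omega^{p-1}Y_p$ is $((a-1)(\mu-1)+b)$-connected. This number is at least $(a-1)(s-1)+b$, and it tends to infinity with $p$. So the homotopy groups of the tower stabilize, and its limit is $((a-1)(s-1)+b)$-connected.
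\end{proof}

\begin{pro}\label{cross}
Let $S$ be a set of $s\ge1$ disjoint balls in $N$, and let $d\ge0$. Then $cr_S\B^dF$ is connected, and $cr_S\B^dCF$ is $(s(m-2)+d-1)$-connected.
\end{pro}

\begin{proof}
Put $n=m+d=\dim Q_d$. We claim that $F$ has type $(d;n-2,0)$ and that $CF$ has type $(d;n-2,n-3)$.

For two or more balls, the cross effects of $Imm$ and $CImm$ vanish, because these functors are products over the balls. The estimate for $Emb$ is Theorem \ref{GK} with all $h_i=0$. For $CEmb$, take fibres in the direction of the last ball. By isotopy extension this gives the cube of Theorem \ref{Goo}, whose total fibre is $(s(n-2)-1)$-connected. This covers $s=1$ as well.

For one ball, of dimension $h<n$, the space $Emb$ is the connected bundle of $h$-frames of $Q_d$, and $\Eb$ is contractible. By Smale--Hirsch, $CImm$ is the fibre of the inclusion of Stiefel manifolds $V_h(\R^n)\to V_{h+1}(\R^{n+1})$. This fibre is $\Omega S^n$, which is $(n-2)$-connected. So $C\Eb$ is $(n-3)$-connected, and the claim is proved.

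Since $n-2\ge d+1$, Lemma \ref{type} can be applied $d$ times. It shows that $\B^dF$ has type $(0;m-2,0)$ and that $\B^dCF$ has type $(0;m-2,m+d-3)$.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

Put $X(W)=\B^dF(W,N)$ and $X'(W)=\B^{d+1}F(W,N)$. Extend these to open sets $W\supset\partial M$ by taking limits over compact submanifolds of codimension zero. They are limits of functors of the form $W\mapsto F(U\times W,V\times N)$. Those functors are good, and they are the limits of their Taylor towers by Theorems \ref{GK} and \ref{We}(ii). Since $T_s$ commutes with limits, the same is true of $X$ and $X'$. A disjoint collar of $\partial M$ does not affect their values.

Let $S$ be a set of $s\geq1$ disjoint balls, and consider the map
\begin{equation}\label{rel}
X(S)\longrightarrow X'(S)\times_{\lim_{S'\subsetneq S}X'(S')}\lim_{S'\subsetneq S}X(S').
\end{equation}
The last factor is connected by Lemma \ref{cubes} and Proposition \ref{cross}. The fibre of the projection to this factor is $cr_SX'$, which is also connected. Hence the target of (\ref{rel}) is connected. By Theorem \ref{deloop}(iii), the fibre of (\ref{rel}) over the base point is $cr_S\B^dCF$. Therefore (\ref{rel}) is $(s(m-2)+d)$-connected.

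Now take any $y\in X'(M)$, and let $Y(W)$ be the fibre of $X(W)\to X'(W)$ over the restriction of $y$. Then $Y$ is good, $Y\simeq\lim_sT_sY$, and $T_0Y(M)\simeq\ast$. All total fibres of the $s$-cubes of $Y$ are fibres of (\ref{rel}), so they are $(s(m-2)+d-1)$-connected. The space of configurations of $s$ points in $M$ has dimension at most $s(m-c)$. By Theorem \ref{We}(i) and obstruction theory, every fibre of $T_sY(M)\to T_{s-1}Y(M)$ is non-empty and $(s(c-2)+d-1)$-connected. These numbers increase to infinity, so $Y(M)$ is $(c+d-3)$-connected. This proves the first assertion.

As $c\ge3$, the map $\B^l\sigma$ is bijective on $\pi_j$ whenever $j\le l$. Thus $\pi_j\B^dF(M,N)\cong\pi_j\B^jF(M,N)$ for $j\le d$. Theorem \ref{deloop}(i) and (ii) identify the latter with $\pi_0F(I^j\times M,I^j\times N)$. \qed

\section{Applications to string links and the little cubes operads}\label{S5}

We return to $d=d_1\le\dots\le d_k<n$ and $e_i=d_i-d$. Choose $0<t_1<\dots<t_k<1$ and put
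$$N=I^{n-d},\qquad M=\bigsqcup_i\,I^{e_i}\times\{\tfrac12\}^{n-d_i-1}\times\{t_i\}.$$
Then $c=n-d_k$. Shrinking supports identifies $\Eb(I^j\times M,I^j\times N)$ with $\cL(e_1+j,\dots,e_k+j;n-d+j)$. For $\vec K\in\cI^{e_k}$ we write
$$M_{\vec K}=\bigsqcup_i\,U_{K_1}\times\dots\times U_{K_{e_i}}\subset M.$$

\subsection{Iterated loop spaces associated to string links}

\begin{pro}\label{central}
If $W$ is a set of $l$ interior points of $N=I^{n-d}$, then $\B^d\Eb(W,N)\simeq\cZ_{d,n}(l)$.
\end{pro}

\begin{proof}
Let $\mathcal D$ be the symmetric monoidal envelope of $\cC_n$. We model it by finite disjoint unions of open boxes in $\R^n$ and rectilinear embeddings, that is, embeddings given on each box by a translation and a positive diagonal matrix. The inclusion $\cC_d\to\cC_n$ defines a $\cC_d$-algebra $\iota$ in $\mathcal D$. Since $\cC_n$ is a full suboperad of $\mathcal D$, the space $\cZ_{d,n}(l)$ is the space of algebra maps $\iota^{\otimes l}\to\iota$.

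By Dunn additivity \cite[Theorem 5.1.2.2]{L}, in the form of \cite[Appendix A]{Ha}, the $\cC_d$-algebras in $\mathcal D$ form a full subcategory of the functors $(\Delta^{op})^d\to\mathcal D^\otimes$ over finite pointed sets. A space of natural transformations is a limit of mapping spaces over the twisted arrow category \cite[Proposition 5.1]{GHN}. So $\cZ_{d,n}(l)$ is a limit, over $Tw(\Delta)^d$, of spaces of morphisms of $\mathcal D^\otimes$ covering prescribed maps of pointed sets. By Lemma \ref{loc} we may compute it over $\cT^d$.

On $(\cI^{op})^d$ both algebras have strict models. The algebra $\iota$ sends $\vec K$ to the list of boxes $G\times(0,1)^{n-d}$, where $G$ runs over the products of open inner gaps of $K_1,\dots,K_d$. The algebra $\iota^{\otimes l}$ sends it to the list of the $G\times O$, where $O$ is a union of $l$ small disjoint open cubes around $W$. In both cases morphisms act by inclusions, forgetting the boxes which fall into an outer gap.

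For $(\vec J,\vec K)\in\cT^d$ put $V=\prod_iV_{J_i}^\circ$ and $U=V\cap\prod_iU_{K_i}$. The corresponding space of morphisms consists of the rectilinear embeddings $\inter U\times O\to V\times(0,1)^{n-d}$ which keep each box in its own component. We replace it by the equivalent subspace $R$ of those which extend to embeddings of $U\times O$. Let $R^\infty$ be defined in the same way, but allowing the boxes to overlap. It is contractible. Restriction to $U\times W$ gives maps
$$R\longleftarrow hofib(R\to R^\infty)\longrightarrow\Eb(U\times W,V\times N),$$
natural on $\cT^d$. They are equivalences, because evaluation at the centres of the boxes identifies all three spaces with the same product of configuration spaces of $\R^n$. The limit of the right-hand term is $\B^d\Eb(W,N)$.
\end{proof}

\begin{thm}\label{links}
Assume $d_k+3\le n$. The diagram $\vec K\mapsto\B^d\Eb(M_{\vec K},N)$ descends to an $e_k$-fold cosimplicial space with values $\cZ_{d,n}(\sum_iq_1\cdots q_{e_i})$. Its totalization $\mathbb X$ has the properties stated in Theorem A.
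\end{thm}

\begin{proof}
The diagram descends by isotopy invariance and Lemma \ref{loc}. Suppose that $K_j$ has $q_j+1$ components. Then $M_{\vec K}$ is a disjoint union of boxes, and $\sum_iq_1\cdots q_{e_i}$ of them are disjoint from $\partial N$. Each of the others is a collar on its intersection with $\partial N$. In every space $\Eb(U\times M_{\vec K},V\times N)$ occurring in $\B^d$, we may therefore delete the latter boxes and replace the former by their centres. Proposition \ref{central} then gives the stated value.

Apply Lemma \ref{descent} successively in the $e_k$ coordinates, each time to the strands which have that coordinate. This gives $\mathbb X\simeq\B^d\Eb(M,N)$. The two formulas of Theorem A now follow from Theorems \ref{deloop}(i) and \ref{stab}.
\end{proof}

\subsection{Polynomial approximations}

Here we only assume $d_k<n$. Fix $\vec r\in\mathbb N^k$. Let $T=T_{\vec r}\,\Eb(-,I^n)$ be the multivariable approximation of \cite{MV}, defined on the open subsets of $L=I^d\times M$ which contain $\partial L$. Thus $T(L)=T_{\vec r}\,\cL(d_1,\dots,d_k;n)$. We use the following facts from \cite{MV}. The functor $T$ is good. It is polynomial of degree at most $r_i$ in the $i$-th strand, and of total degree at most $\sum_ir_i$. It agrees with $\Eb$ on disjoint unions of a collar and of at most $r_i$ balls in the $i$-th strand.

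Call a block \emph{inner} if it does not meet $\partial Q$. Let $\mathcal S(P)$ be the poset of unions of blocks of $P$ having at most $r_i$ inner blocks in the $i$-th strand, and put
$$\Phi_{\vec r}(P,Q)=\lim_{P'\in\mathcal S(P)}\Eb(P',Q).$$

\begin{thm}\label{poly}
The functor $\Phi_{\vec r}$ is a theory, and
$$T_{\vec r}\,\cL(d_1,\dots,d_k;n)\simeq\Omega^d\lim_{\vec K\in\cI^{e_k}}\B^d\Phi_{\vec r}(M_{\vec K},N).$$
\end{thm}

\begin{proof}
For $P_1\subset P$, replacing each block of $P_1$ by the block of $P$ containing it defines a map $\mathcal S(P_1)\to\mathcal S(P)$. This makes $\Phi_{\vec r}$ a functor, and (T1) is clear. If $P_1$ is a union of blocks of $P$, this map has the right adjoint $P'\mapsto P'\cap P_1$. Hence $\Phi_{\vec r}(P_1,Q)\simeq\lim_{P'\in\mathcal S(P)}\Eb(P'\cap P_1,Q)$, and (T2) and (T3) follow from the same properties of $\Eb$.

By Proposition \ref{loop}, applied $d$ times, the right-hand side of the theorem is
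$$\lim_{\vec K\in\cI^{d_k}}\Phi_{\vec r}(L_{\vec K},I^n),\qquad L_{\vec K}=\bigsqcup_i\,U_{K_1}\times\dots\times U_{K_{d_i}}.$$
By Lemma \ref{loc} we may restrict to cuts inside $(\frac13,\frac23)$. Let $C$ be the open $\frac14$-neighbourhood of $\partial L$. For a union of blocks $P'$ of $L_{\vec K}$, put $\hat P'=C\cup\inter P'$, the interior being taken in $L$. Up to isotopy equivalence, $\hat P'$ is a collar together with the inner blocks of $P'$. So for $P'\in\mathcal S(L_{\vec K})$ there are natural equivalences
$$T(\hat P')\longleftarrow\Eb(\hat P',I^n)\longrightarrow\Eb(\inter P',I^n)\longleftarrow\Eb(P',I^n).$$

If $P'\notin\mathcal S(L_{\vec K})$, it has more than $r_i$ inner blocks in some strand $i$. The cube of values of $T$ on its sub-unions is then cartesian. Adding these $P'$ to $\mathcal S(L_{\vec K})$ by increasing size therefore does not change the limit, and we obtain $\Phi_{\vec r}(L_{\vec K},I^n)\simeq T(\hat L_{\vec K})$.

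Finally, $T(L)\simeq\lim_{\vec K}T(\hat L_{\vec K})$. This follows from the proof of Lemma \ref{descent}, one coordinate at a time, since the $(s+1)$-cubes occurring there are now cartesian for $s\ge\sum_ir_i$.
\end{proof}

\subsection{Comparison with $k$-fold bimodules}

We recall the relevant part of \cite[\S4.1 and Appendix A.2]{D}. Let $\vec O$ be a family of maps of reduced operads $O_i\to O$. A $k$-fold bimodule $R$ consists of spaces $R(n_1,\dots,n_k)$ with $n_i\in\mathbb N\cup\{+\}$. We call $\{i:n_i\ne+\}$ the \emph{support}; it is non-empty. The operad $O_i$ acts on the right in the $i$-th variable, and the part $R_i$ with support $\{i\}$ is an $O_i$-bimodule.

The left operations $\mu_S$ are indexed by families $S=(S_i)$, where $S_i$ is $+$ or a subset of a finite set $A$, and each $a\in A$ lies in exactly one or in all of the $S_i$. The input labelled $a$ has support $\{i:a\in S_i\}$. These operations are parametrized by a subspace $\vec O_S\subset\prod_{S_i\ne+}O_i(S_i)$, which is the whole product if the $S_i$ are pairwise disjoint. They compose componentwise. In particular, for each non-empty $E\subset\{1,\dots,k\}$, the units of the operads define an operation $\star$. It takes elements $x_i\in R_i$, $i\in E$, to an element with support $E$.

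Bimodules $Y_i$ over $O_i$ give a $k$-fold bimodule $\mathbb Y^+(n_1,\dots,n_k)=\prod_{n_i\ne+}Y_i(n_i)$. The case $Y_i=O_i$ is written $\mathbb O^+$. Derived mapping spaces are taken in the projective model structure of \cite[\S4.2]{D}, where fibrations and equivalences are defined objectwise.

\begin{pro}\label{adj}
For every $k$-fold bimodule $R$, restriction is an equivalence
$$Bimod^h_{\vec O}(\mathbb O^+;R)\longrightarrow\prod_iBimod^h_{O_i}(O_i;R_i).$$
\end{pro}

\begin{proof}
We show that $(Y_i)\mapsto\mathbb Y^+$ is left adjoint to $R\mapsto(R_i)$. In $\mathbb Y^+$ one has $(y_i)_i=\star(y_i)_i$. So the only possible extension of a family of bimodule maps $g_i:Y_i\to R_i$ is $g((y_i)_i)=\star(g_iy_i)_i$. By the axioms, this map is equivariant and commutes with the right operations.

Let $\theta=(\theta_i)\in\vec O_S$, and let $y^a\in\mathbb Y^+$ be inputs for it. Let $S'$ consist of pairwise disjoint copies of the $S_i$. Associativity of the left operations gives
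$$\mu_S\big(\theta;(g(y^a))_a\big)=\mu_{S'}\big(\theta;(g_iy_i^a)_{i,a}\big)=\star\Big(\theta_i\big((g_iy_i^a)_{a\in S_i}\big)\Big)_i=g\big(\mu_S(\theta;(y^a)_a)\big).$$
So $g$ is a morphism, and it depends continuously on the $g_i$.

The right adjoint preserves fibrations and equivalences, so the left adjoint preserves cofibrant objects. It also preserves equivalences, being given by products. If $Y_i\to O_i$ are cofibrant replacements, then so is $\mathbb Y^+\to\mathbb O^+$, and the claim follows.
\end{proof}

Now take $O_i=\cC_{d_i}$ and $O=\cC_n$. The space $\mathbb F'_{\vec O}(R)$ of \cite[\S6.2]{D} is the pullback of
$$Bimod^h_{\vec O}(\mathbb O^+;R)\longrightarrow\prod_iBimod^h_{O_i}(O_i;R_i)\longleftarrow\prod_iMap_\ast\big(S^{d_i-d};Bimod^h_{O_i}(O_i;R_i)\big).$$
The second map is restriction to $S^0$, which is a fibration. For the $k$-fold bimodule $R=\mathcal R_n^k$ used there, each $R_i$ is the little rectangles operad, which is equivalent to $\cC_n$.

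\begin{thm}\label{split}
Assume $d_k+3\le n$. Then $\Omega^d\mathbb F'_{\vec O}(\mathcal R_n^k)\simeq\prod_i\cL(d_i;n)$. If $k\ge2$, this space is not weakly equivalent to $\cL=\cL(d_1,\dots,d_k;n)$.
\end{thm}

\begin{proof}
By Proposition \ref{adj}, $\Omega^d\mathbb F'_{\vec O}(\mathcal R_n^k)\simeq\prod_i\Omega^{d_i}Bimod^h_{\cC_{d_i}}(\cC_{d_i};\cC_n)$. The first claim follows from (\ref{knots}).

The map $\cL\to\prod_i\cL(d_i;n)$ has a homotopy section, which places the knots in disjoint slabs. So does the analogous map $\rho$ of embedding spaces. The two maps have the same fibre, because the space of immersions is a product over the strands. Hence, for $j\ge2$,
$$\pi_j\cL\cong\ker(\pi_j\rho)\oplus\bigoplus_i\pi_j\cL(d_i;n).$$
By \cite[Theorem A]{Ko}, graphing injects $\pi_{j+d_1}S^{n-d_2-1}$ into $\pi_jEmb_c(\R^{d_1}\sqcup\R^{d_2};\R^n)$. In these families the second strand is fixed and the first is a graph, so each strand separately is trivial. After adding split strands, we obtain a subgroup of $\ker(\pi_j\rho)$. Since $n-d_2-1\ge2$, Serre's theorem shows that this subgroup is non-zero for infinitely many $j$.

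The groups $\pi_j\cL(d_i;n)$ are finitely generated. Indeed, they are computed by a finite stage of the Taylor tower, whose layers are section spaces over finite complexes with simply connected fibres of finite type. A finitely generated abelian group is not isomorphic to its direct sum with a non-zero group. So the two spaces have different homotopy groups.
\end{proof}

Geometrically, the operation $\star$ stacks the strands in disjoint slabs, and a morphism which commutes with it describes a split link. The operator $\B$ cuts all strands at the same places and contains no such operation.

\end{document}
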